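\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RGh}{\mathrm{R}\widehat{\Gamma}}
\newcommand{\LL}{\mathrm{L}\Lambda}
\newcommand{\LLh}{\mathrm{L}\widehat{\Lambda}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Adic reduction to the diagonal via Artin--Rees]
{Adic reduction to the diagonal and cofiniteness via the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

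\begin{abstract}
We give elementary proofs, in full generality, of two theorems of Shaul:
(1) adic reduction to the diagonal for an adic noetherian algebra $(A,\fa)$
which is flat and formally essentially of finite type over a ring $\kk$,
including the torsion and complete versions for unbounded complexes;
(2) the characterization of finiteness of the modules
$\operatorname{Ext}^i_A(A/\fa,M)$ in terms of derived completion.
The main step consists of two applications of the Artin--Rees lemma. They show
that the relevant Koszul complex over $A\otimes_{\kk}A$, a ring which need not
be noetherian, has arbitrarily small open acyclic subcomplexes. Neither proof
uses telescope complexes, DG algebra resolutions, Greenlees--May duality or the
MGM equivalence, and the proof of (1) does not use weak proregularity.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings are commutative with $1$, and are noetherian only when we say
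so. Complexes are indexed cohomologically. We write $\D(B)$ for the unbounded
derived category of a ring $B$. The decorations $\mathrm{b},+,-,\mathrm{f}$
mean that the cohomology is bounded, bounded below, bounded above, or finitely
generated in each degree. Complete modules are understood to be separated.

\subsection{Completion, torsion and their derived functors}

A finitely generated ideal $I\subseteq B$ determines two functors on
$B$-modules,
\[
\Lambda_I(M)=\wh{M}:=\varprojlim M/I^nM,\qquad
\Gamma_I(M):=\varinjlim \Hom_B(B/I^n,M),
\]
with derived functors $\LL_I,\RG_I:\D(B)\to\D(B)$ and natural morphisms
\[
\RG_I(X)\to X\to\LL_I(X).
\]
When the first morphism is invertible, $X$ is said to be
\textbf{cohomologically $I$-torsion}. Both $\Lambda_I(M)$ and $\Gamma_I(M)$ are
modules over $\wh{B}$. Retaining this structure gives functors
$\LLh_I,\RGh_I:\D(B)\to\D(\wh{B})$, from which $\LL_I$ and $\RG_I$ are recovered
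by restriction of scalars.

\subsection{Two theorems on derived completion}

\subsubsection{Adic reduction to the diagonal}

Let $A$ be a flat noetherian $\kk$-algebra, complete for an ideal $\fa$ such
that $A/\fa$ is essentially of finite type over $\kk$. Put $B=A\otimes_{\kk}A$,
let $I\subseteq B$ be generated by $\fa\otimes1$ and $1\otimes\fa$, and write
$A\wh{\otimes}_{\kk}A:=\Lambda_I(B)$. Shaul \cite[Theorem 4.1]{Sh} proved that
\[
A\Lot_{A\wh{\otimes}_{\kk}A}\LLh_I(M\Lot_{\kk}N)\cong M\Lot_AN
\]
for $M,N\in\D^-_{\mathrm{f}}(A)$, along with two variants valid for all
$M,N\in\D(A)$. The case of power series over a field or a discrete valuation
ring comes from Serre's work on intersection multiplicities
\cite[Section V.B.2]{Se}. All three statements are reproved in
Theorem \ref{thm:ard}.

The difficulty is that $B$ need not be noetherian, so that flatness of
$B\to\wh{B}$ is not available. The argument of \cite{Sh}, which is the only
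earlier proof of the full theorem that we know, has the following inputs.
\begin{itemize}
\item The ideal $I$ is weakly proregular \cite[Theorem 2.6]{Sh2}.
\item For such ideals, $\LL_I$ is computed by the telescope complex, and the
identities underlying the MGM equivalence hold \cite[Sections 5 and 7]{PSY1}.
\item There is a formula for $\RGh_I$, obtained from a DG algebra resolution of
$B\to\wh{B}$, and there are base change results for derived torsion
\cite[Theorem 3.2, Corollary 3.14, Theorem 5.1]{Sh2}.
\item The functors $\RGh_I$ and $\LLh_I$ can be compared over $\wh{B}$
\cite[Section 3]{Sh}.
\end{itemize}
We use none of these.

\subsubsection{Cofiniteness and derived completion}

Now let $\fa$ be a weakly proregular ideal in a ring $A$ whose completion
$\wh{A}$ is noetherian. By \cite[Theorem 5.1]{Sh}, a complex
$M\in\D^{\mathrm{b}}(A)$ has all $\operatorname{Ext}^i_A(A/\fa,M)$ finitely
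generated exactly when $\LLh_{\fa}(M)\in\D^{\mathrm{b}}_{\mathrm{f}}(\wh{A})$.
The proof there reduces to the structure theorem for cohomologically cofinite
complexes \cite[Theorem 3.10]{PSY2}. A direct proof is given in
Theorem \ref{thm:cof}.

\subsection{Open acyclic subcomplexes}

Let $K$ be the Koszul complex on generators of $I$. We show that every $I^nK$
contains an open acyclic subcomplex $S$. In the limits which define completion
and torsion, the quotients $K/I^nK$ can then be replaced by the quotients $K/S$,
and these are all quasi-isomorphic to $K$. Hence the morphisms
$\RG_I(X)\to X\to\LL_I(X)$ and $B\to\wh{B}$ become invertible after tensoring
with $K$. This turns classical reduction to the diagonal into its adic forms.

The ingredients have a history. Over a noetherian ring, open acyclic
subcomplexes of a Koszul complex occur in Serre's comparison of Euler
characteristics with multiplicities \cite[Section IV.A.3]{Se}. For related uses
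of the Artin--Rees lemma see \cite[Section 1.15, Example (b)]{Ke} and \cite{GS}.
The idea of treating the two factors of $A\otimes_{\kk}A$ in turn, the first by
flatness and the second in a noetherian quotient, is taken from the proof of
\cite[Theorem 2.6]{Sh2}. Testing morphisms against a Koszul complex is a standard
device, developed in \cite{DG}. Our contribution is to construct the acyclic
subcomplexes over the enveloping algebra, and to observe that they can replace
all the inputs listed above.

\section{Preliminaries}\label{sec:prel}

In this section and the next, $B$ is a ring, $\bx=(x_1,\dots,x_r)$ is a sequence
in $B$, and $I$ is the ideal it generates.

\subsection{Unbounded complexes}

A complex $P$ is \textbf{K-flat} if $-\otimes_BP$ preserves quasi-isomorphisms,
and a complex $J$ is \textbf{K-injective} if $\Hom_B(-,J)$ does. Resolutions of
both kinds always exist \cite{Sp}. The first kind computes $\Lot$ and $\LL_I$
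\cite[Section 1]{AJL}, and the second computes $\RG_I$.

A tower of complexes $(Y_j)$ with surjective transition maps gives an exact
sequence
\begin{equation}\label{eq:tower}
0\to\varprojlim Y_j\to\prod Y_j\xrightarrow{1-\mathrm{shift}}\prod Y_j\to0 .
\end{equation}
So $\varprojlim Y_j$ is acyclic if all the $Y_j$ are. Applying this to cones, we
see that compatible quasi-isomorphisms $Y\to Y_j$ into such a tower induce a
quasi-isomorphism $Y\to\varprojlim Y_j$.

\subsection{Koszul equivalences}

The Koszul complex $K=K(B;\bx)$ is the tensor product of the cones of the maps
$x_i:B\to B$. It is a bounded complex of free modules of finite rank, and
$\Hom_B(K,-)\cong K[-r]\otimes_B-$. Each $x_i$ is null-homotopic on $K$, so $I$
annihilates $\HH(K\otimes_BY)$ for every complex $Y$.

Let $C$ be a $B$-algebra. We call a morphism $f$ in $\D(C)$ a \textbf{Koszul
equivalence} if $K\otimes_Bf$ is an isomorphism. These morphisms have the
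two-out-of-three property. We call $Y\in\D(C)$ \textbf{torsion} if each $x_i$ is
locally nilpotent on $\HH(Y)$, that is, if each $Y[x_i^{-1}]$ is acyclic. Both
notions are unchanged by restriction of scalars, or by replacing $\bx$ with its
image in $C$. By associativity of the tensor product, both are preserved by
$Z\Lot_C-$ for every $Z\in\D(C)$, and hence by derived extension of scalars.

\begin{lem}\label{lem:formal}
Let $f$ be a Koszul equivalence in $\D(B)$.
\begin{enumerate}
\item If the source and target of $f$ are torsion, then $f$ is an isomorphism.
\item $\LL_I(f)$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be a K-flat complex representing the cone of $f$, so that $K\otimes_BY$
is acyclic.

(1) Here $Y$ is torsion. On the cohomology of $K(B;x_2,\dots,x_r)\otimes_BY$ the
element $x_1$ is both bijective and locally nilpotent, so this cohomology
vanishes. By induction on $r$, the complex $Y$ is acyclic.

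(2) The complex $Y/I^nY$ is torsion, and
$K\otimes_B(Y/I^nY)\cong(B/I^n)\Lot_B(K\otimes_BY)=0$. By (1) it is acyclic.
Therefore $\wh{Y}$ is acyclic by \eqref{eq:tower}.
\end{proof}

\subsection{Weak proregularity}\label{sec:wpr}

This notion appears only in Section \ref{sec:cof}, where it is a hypothesis. Let
\[
\check{C}:=\bigotimes_{i=1}^r\bigl(B\to B[x_i^{-1}]\bigr),
\]
a torsion complex of flat modules in degrees $0,\dots,r$. The projection
$\check{C}\to B$ is a Koszul equivalence. Indeed, its kernel is bounded, each term
of the kernel is a sum of modules on which some $x_i$ is invertible, and
$K\otimes_B-$ takes such modules to acyclic complexes.

As in \cite{Sh}, the sequence $\bx$ is \textbf{weakly proregular} if
$\RG_I\cong\check{C}\otimes_B-$, and an ideal is weakly proregular if it is
generated by such a sequence. We need only the immediate consequence that
$\HH^i(\check{C}\otimes_BE)=0$ for $i>0$ and every injective module $E$.

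\section{Acyclic subcomplexes, derived torsion and derived completion}

Let $L$ be a bounded complex of $B$-modules. A submodule of $L^i$, or a
subcomplex of $L$, is \textbf{open} if it contains $I^mL^i$, respectively $I^mL$,
for some $m$. We call $L$ \textbf{quasi-discrete} if for every $n$ it has an open
acyclic subcomplex contained in $I^nL$.

\begin{lem}\label{lem:AR}
Let $L$ be a bounded complex of $B$-modules, with cocycles $Z^i\subseteq L^i$.
Each of the following conditions implies that $L$ is quasi-discrete.
\begin{enumerate}
\item For all $i$ and $k$ there is an $m$ with
$Z^i\cap I^mL^i\subseteq d(I^kL^{i-1})$.
\item $B$ is noetherian, each $L^i$ is finitely generated, and $I\cdot\HH(L)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (1) and fix $n$. Starting in a degree below which $L$ vanishes and moving
upwards, choose submodules $U^i=I^{m_i}L^i$ with $m_i\ge n$ and
$Z^i\cap U^i\subseteq d(U^{i-1})$. Then
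\[
S^i:=U^i+d(U^{i-1})
\]
defines an open subcomplex of $L$ contained in $I^nL$. If $u+du'\in S^i$ is a
cocycle, then $u\in Z^i\cap U^i\subseteq d(U^{i-1})$. So $S$ is acyclic.

Condition (2) implies (1), since for large $m$ the Artin--Rees lemma gives
\[
Z^i\cap I^mL^i\subseteq I^{k+1}Z^i\subseteq I^kd(L^{i-1}).\qedhere
\]
\end{proof}

The next lemma is the only place where the finiteness hypothesis on $A/\fa$
enters.

\begin{lem}\label{lem:env}
Let $A$ be a flat noetherian algebra over a ring $\kk$, and let
$\fa=(a_1,\dots,a_s)$ be an ideal with $A/\fa$ essentially of finite type over
$\kk$. Take
\[
B=A\otimes_{\kk}A,\qquad
\bx=(a_1\otimes1,\dots,a_s\otimes1,\,1\otimes a_1,\dots,1\otimes a_s).
\]
Then $K=K(B;\bx)$ is quasi-discrete.
\end{lem}
\begin{proof}
We have $K=G\otimes_{\kk}G$, where $G=K(A;a_1,\dots,a_s)$. Fix $n$. By
Lemma \ref{lem:AR}(2) over $A$, there are an acyclic subcomplex $S\subseteq G$
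and an $m\ge1$ with $\fa^mG\subseteq S\subseteq\fa^nG$. As $G$ is a bounded
complex of flat $\kk$-modules, the sequence
\[
0\to S\otimes_{\kk}G\to K\xrightarrow{\ \pi\ }L\to0,
\qquad L:=(G/S)\otimes_{\kk}G,
\]
is exact and $\ker\pi=S\otimes_{\kk}G$ is acyclic. Also $\ker\pi\subseteq I^nK$.

Now $I$ annihilates $\HH(L)\cong\HH(K)$, and $L$ is a bounded complex of finitely
generated modules over $C:=(A/\fa^m)\otimes_{\kk}A$. This ring is noetherian.
Indeed, $C_0:=(A/\fa)\otimes_{\kk}A$ is noetherian, being essentially of finite
type over $A$. The kernel of $C\to C_0$ is finitely generated and nilpotent, so
its powers form a finite filtration of $C$ whose quotients are finitely generated
$C_0$-modules.

Lemma \ref{lem:AR}(2) over $C$ thus gives an open acyclic subcomplex $S'$ of $L$
contained in $I^nL$. Its preimage $\pi^{-1}(S')$ is open in $K$ and lies in
$I^nK+\ker\pi=I^nK$. It is acyclic because it is an extension of $S'$ by
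$\ker\pi$.
\end{proof}

We return to an arbitrary pair $(B,\bx)$.

\begin{thm}\label{thm:key}
Assume that $K=K(B;\bx)$ is quasi-discrete.
\begin{enumerate}
\item For every $X\in\D(B)$, the morphisms $\RG_I(X)\to X\to\LL_I(X)$ are Koszul
equivalences. In particular, so is $B\to\wh{B}$.
\item $\RG_I$ takes Koszul equivalences to isomorphisms, and $\RG_I(X)\to X$ is
an isomorphism if $X$ is torsion.
\end{enumerate}
\end{thm}
\begin{proof}
Choose, one after another, open acyclic subcomplexes
$S_1\supseteq S_2\supseteq\cdots$ of $K$ with $S_j\subseteq I^jK$. The
filtrations $(S_j)$ and $(I^nK)$ are cofinal in each other, and each $K\to K/S_j$
is a quasi-isomorphism. Let $P$ be a K-flat and $J$ a K-injective resolution of
$X$. Since $K$ is bounded and free of finite rank,
\begin{align*}
K\otimes_B\wh{P}&=\varprojlim_n\bigl((K/I^nK)\otimes_BP\bigr)
 =\varprojlim_j\bigl((K/S_j)\otimes_BP\bigr),\\
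\Hom_B(K,\Gamma_IJ)&=\varinjlim_n\Hom_B(K/I^nK,J)
 =\varinjlim_j\Hom_B(K/S_j,J).
\end{align*}
By the choice of $P$ and $J$, all the maps
\[
K\otimes_BP\to(K/S_j)\otimes_BP,\qquad \Hom_B(K/S_j,J)\to\Hom_B(K,J)
\]
are quasi-isomorphisms. They remain so in the limit, by \eqref{eq:tower} in the
first case and by exactness of direct limits in the second. This proves (1).
Part (2) follows from (1), two-out-of-three and Lemma \ref{lem:formal}(1), because
all values of $\RG_I$ are torsion.
\end{proof}

\begin{rem}
For weakly proregular ideals, the conclusions of Theorem \ref{thm:key} belong to
the theory developed in \cite{AJL,Sc,PSY1}. Versions of the statement about
completion are proved with the telescope complex in \cite[Lemma 3.1]{Sh}, and
with the MGM equivalence in \cite[Lemma 7.3]{Ye}; see also
\cite[Section 5.1]{Po}. To apply those results to $A\otimes_{\kk}A$ one must
first prove weak proregularity. Lemma \ref{lem:env} and the limit computation
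above replace both that verification and the general theory.
\end{rem}

\section{Adic reduction to the diagonal}

The following is \cite[Theorem 4.1]{Sh}. It is stated there for noetherian $\kk$,
an assumption which will not be needed.

\begin{thm}\label{thm:ard}
Let $A$ be a flat noetherian algebra over a ring $\kk$. Suppose that $A$ is
complete for an ideal $\fa$, and that $A/\fa$ is essentially of finite type over
$\kk$. Let $I=\fa\otimes_{\kk}A+A\otimes_{\kk}\fa\subseteq A\otimes_{\kk}A$. Then
the following isomorphisms hold in $\D(A)$, naturally in $M$ and $N$.
\begin{enumerate}
\item For $M,N\in\D(A)$,
\[
A\Lot_{A\wh{\otimes}_{\kk}A}\RGh_I(M\Lot_{\kk}N)\cong\RG_{\fa}(M\Lot_AN).
\]
If $M$ or $N$ is cohomologically $\fa$-torsion, both sides are naturally
isomorphic to $M\Lot_AN$.
\item For $M,N\in\D(A)$,
\[
\LL_{\fa}\bigl(A\Lot_{A\wh{\otimes}_{\kk}A}\LLh_I(M\Lot_{\kk}N)\bigr)
\cong\LL_{\fa}(M\Lot_AN).
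\]
\item For $M,N\in\D^-_{\mathrm{f}}(A)$,
\[
A\Lot_{A\wh{\otimes}_{\kk}A}\LLh_I(M\Lot_{\kk}N)\cong M\Lot_AN.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Take $B$ and $\bx$ as in Lemma \ref{lem:env}, so that
$\wh{B}=A\wh{\otimes}_{\kk}A$. The multiplication map $B\to A$ sends $\bx$ to a
sequence generating $\fa$, and it extends to $\wh{B}\to A$ because $A$ is
complete. Theorem \ref{thm:key} applies over $B$ by Lemma \ref{lem:env}, and over
$A$ by Lemma \ref{lem:AR}(2).

For $Y\in\D(\wh{B})$, the composite $Y\to\wh{B}\Lot_BY\to Y$ is the identity in
$\D(B)$. The first arrow is a Koszul equivalence, since $B\to\wh{B}$ is one. Hence
so is the second, which is a morphism in $\D(\wh{B})$. Applying
$A\Lot_{\wh{B}}-$ to it gives a natural Koszul equivalence
\[
\theta:A\Lot_BY\to A\Lot_{\wh{B}}Y\qquad\text{in }\D(A).
\]

Put $X=M\Lot_{\kk}N$, and let $P,Q$ be K-flat resolutions of $M,N$ over $A$. They
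are K-flat over $\kk$ as well, so $X$ is represented by the K-flat complex of
$B$-modules $P\otimes_{\kk}Q=(P\otimes_{\kk}A)\otimes_B(A\otimes_{\kk}Q)$. This
gives the classical identification
\[
A\Lot_BX=A\otimes_B(P\otimes_{\kk}Q)=P\otimes_AQ=M\Lot_AN .
\]
Applying $A\Lot_B-$ to the morphisms of Theorem \ref{thm:key}(1), we obtain a
natural diagram in $\D(A)$ in which every arrow is a Koszul equivalence:
\[
\begin{tikzcd}
A\Lot_B\RG_I(X)\arrow{r}{\alpha}\arrow{d}{\theta}
& M\Lot_AN\arrow{r}{\beta}
& A\Lot_B\LL_I(X)\arrow{d}{\theta}\\
A\Lot_{\wh{B}}\RGh_I(X) & & A\Lot_{\wh{B}}\LLh_I(X).
\end{tikzcd}
\]

(1) The two objects in the left column are torsion, so the left arrow $\theta$ is
invertible by Lemma \ref{lem:formal}(1). Theorem \ref{thm:key}(2) over $A$
provides isomorphisms
\[
A\Lot_B\RG_I(X)\longleftarrow\RG_{\fa}\bigl(A\Lot_B\RG_I(X)\bigr)
\xrightarrow{\ \RG_{\fa}(\alpha)\ }\RG_{\fa}(M\Lot_AN).
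\]
If $M$ or $N$ is cohomologically $\fa$-torsion, then it is torsion, and so is
$M\Lot_AN$. The same theorem then gives $\RG_{\fa}(M\Lot_AN)\cong M\Lot_AN$.

(2) The morphism $\LL_{\fa}(\theta\beta)$ is invertible by
Lemma \ref{lem:formal}(2) over $A$.

(3) Choose $P$ and $Q$ to be bounded above complexes of free $A$-modules of finite
rank. Then $F=P\otimes_{\kk}Q$ is a complex of the same kind over $B$, and
$\LLh_I(X)=\wh{F}=\wh{B}\otimes_BF$ is one over $\wh{B}$. So $\theta\beta$ is the
canonical isomorphism $A\otimes_BF\to A\otimes_{\wh{B}}(\wh{B}\otimes_BF)$.
\end{proof}

\section{Cofiniteness and derived completion}\label{sec:cof}

The second theorem assumes weak proregularity, so we first derive
quasi-discreteness from it. The test against injective modules in the proof goes
back to Grothendieck \cite[Lemma 2.4]{LC}.

\begin{lem}\label{lem:wpr}
If $\bx$ is a weakly proregular sequence in a ring $B$, then $K=K(B;\bx)$ is
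quasi-discrete.
\end{lem}
\begin{proof}
Let $I=(\bx)$, and let $E$ be an injective module. By Section \ref{sec:wpr}, the
map $\Gamma_IE=\HH^0(\check{C}\otimes_BE)\to\check{C}\otimes_BE$ is a
quasi-isomorphism, and $\check{C}\otimes_BE\to E$ is a Koszul equivalence. So
$\Hom_B(K,\Gamma_IE)\to\Hom_B(K,E)$ is a quasi-isomorphism. Passing to the direct
limit in the exact sequences
\[
0\to\Hom_B(K/I^mK,E)\to\Hom_B(K,E)\to\Hom_B(I^mK,E)\to0,
\]
we find that $\varinjlim_m\Hom_B(I^mK,E)$ is acyclic. Since $E$ is injective, this
says that
\[
\varinjlim_m\Hom_B(\HH^i(I^mK),E)=0\qquad\text{for all }i.
\]
Given $i$ and $k$, choose an embedding of $\HH^i(I^kK)$ in an injective module
$E$. It vanishes in the direct limit, so $\HH^i(I^mK)\to\HH^i(I^kK)$ is zero for
some $m\ge k$. This is condition (1) of Lemma \ref{lem:AR}.
\end{proof}

\begin{rem}
The converse also holds. If $K$ is quasi-discrete and $J$ is K-injective, then
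$\Gamma_IJ\to\check{C}\otimes_BJ$ is a Koszul equivalence by
Theorem \ref{thm:key}(1) and two-out-of-three. Both complexes are torsion, so it
is a quasi-isomorphism. In particular, Lemma \ref{lem:env} recovers the weak
proregularity of the ideal $I$ in Theorem \ref{thm:ard}.
\end{rem}

The next lemma is a form of Nakayama's lemma, proved by the usual successive
approximation. Related statements about the top cohomology are
\cite[Theorem 2.2]{PSY2} and its extension in \cite{Ye}.

\begin{lem}\label{lem:nak}
Let $R$ be a noetherian ring, complete for an ideal $\mathfrak{c}$, and let $\bx$
be a finite sequence in $\mathfrak{c}$. Let $Y$ be a complex of
$\mathfrak{c}$-adically complete $R$-modules, and fix $i$. If
$\HH^i(K(R;\bx)\otimes_RY)$ is finitely generated, respectively zero, then so is
$\HH^i(Y)$.
\end{lem}
\begin{proof}
Tensoring with a Koszul complex preserves completeness of the terms. By induction
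we may therefore assume that $\bx$ is a single element $t$. The module
$\HH^i(Y)/t\HH^i(Y)$ embeds in $\HH^i(K(R;t)\otimes_RY)$. So it is generated by the
classes of finitely many cocycles $e_1,\dots,e_p$, where we take $p=0$ in the
vanishing case. Starting from any cocycle $z_0\in Y^i$, we can write successively
\[
z_n=\sum_{j=1}^p c_{j,n}e_j+dy_n+tz_{n+1}\qquad(n\ge0),
\]
with $c_{j,n}\in R$, $y_n\in Y^{i-1}$ and $z_{n+1}$ a cocycle. As $R$, $Y^{i-1}$
and $Y^i$ are complete,
\[
z_0=\sum_{j=1}^p\Bigl(\sum_{n\ge0}t^nc_{j,n}\Bigr)e_j
+d\Bigl(\sum_{n\ge0}t^ny_n\Bigr).
\]
Hence the classes of the $e_j$ generate $\HH^i(Y)$.
\end{proof}

We can now prove \cite[Theorem 5.1]{Sh}. For noetherian $A$ it is also due to
Sather-Wagstaff and Wicklein \cite{SWW}. In that setting, Koszul homology is used
to detect finiteness of these $\operatorname{Ext}$-modules in \cite{Me} and
\cite[Section 7]{SWW}.

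\begin{thm}\label{thm:cof}
Let $\fa$ be a weakly proregular ideal in a ring $A$, and suppose that
$\wh{A}=\Lambda_{\fa}(A)$ is noetherian. For $M\in\D^{\mathrm{b}}(A)$, the two
conditions below are equivalent.
\begin{enumerate}
\item $\RHom_A(A/\fa,M)\in\D_{\mathrm{f}}(A/\fa)$.
\item $\LLh_{\fa}(M)\in\D^{\mathrm{b}}_{\mathrm{f}}(\wh{A})$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\fa$ is finitely generated, the completion $\wh{V}$ of any $A$-module $V$
is complete and satisfies $\wh{V}/\fa\wh{V}=V/\fa V$ \cite[Tag 05GG]{St}. Thus
$A_0:=A/\fa=\wh{A}/\fa\wh{A}$ is noetherian, and $Y:=\LLh_{\fa}(M)$ is represented
by a complex of complete $\wh{A}$-modules. Let $K$ be the Koszul complex on a
weakly proregular sequence generating $\fa$. By Lemma \ref{lem:wpr} and
Theorem \ref{thm:key}(1), the completion maps induce isomorphisms
\begin{equation}\label{eq:cof}
K\cong K\otimes_A\wh{A},\qquad K\otimes_AM\cong K\otimes_AY
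\end{equation}
in $\D(A)$. Put $W:=\RHom_A(A_0,M)\in\D^+(A_0)$.

Assume (1). By \eqref{eq:cof}, each $\HH^j(K)$ is a finitely generated
$A_0$-module. Since $W\in\D^+_{\mathrm{f}}(A_0)$, the cohomology modules of
\[
\RHom_A(\HH^j(K),M)\cong\RHom_{A_0}(\HH^j(K),W)
\]
are finitely generated over $A_0$, and so are noetherian $A$-modules. The finitely
many truncation triangles of $K$ show that the same holds for $\Hom_A(K,M)$, which
is a shift of $K\otimes_AM$. As $M$ has bounded cohomology, \eqref{eq:cof} gives
$K\otimes_AY\in\D^{\mathrm{b}}_{\mathrm{f}}(\wh{A})$. Now (2) follows from
Lemma \ref{lem:nak}.

Assume (2). The morphism $A_0\to\wh{A}\Lot_AA_0$ is a Koszul equivalence between
torsion complexes, hence an isomorphism. So $\wh{A}\Lot_AA_0$ has cohomology only
in degree $0$, and is isomorphic to $A_0$ in $\D(\wh{A})$. By \eqref{eq:cof} and
adjunction,
\[
K\otimes_AW\cong\RHom_A(A_0,K\otimes_AM)\cong\RHom_{\wh{A}}(A_0,K\otimes_AY)
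\]
in $\D(A)$. The last complex has finitely generated cohomology modules over $A_0$,
because $\wh{A}$ is noetherian and
$K\otimes_AY\in\D^{\mathrm{b}}_{\mathrm{f}}(\wh{A})$. Finally, $K\otimes_AA_0$ has
zero differential, so $W$ is a direct summand of
$K\otimes_AW=(K\otimes_AA_0)\otimes_{A_0}W$. This proves (1).
\end{proof}

\end{document}
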